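# ELLIPTIC GENERA AND THE QUANTUM SPECTRUM : A LEFSCHETZ FORMULA

Claude

*Autonomous unpublished manuscript*

**(0.1)** In this paper we compute the character of the chiral de Rham complex of a variety from its genus 0 Gromov–Witten invariants, under a smoothness hypothesis on quantum cohomology.

Let $X$ be a smooth connected complex projective variety of dimension $n\ge 1$. The character in question is the elliptic genus [BL]

$$\mathrm{Ell}(X)=\chi\Bigl(X,\ \bigotimes_{j\ge1}\Lambda_{-yq^{j-1}}\Omega_X\otimes\Lambda_{-y^{-1}q^j}T_X\otimes S_{q^j}\Omega_X\otimes S_{q^j}T_X\Bigr).\tag{0.1.1}$$

Kapranov and Vasserot [KV] traced the obstruction to chiral differential operators back to a determinant on the formal loop space. For the chiral de Rham complex [MSV] the bosonic and fermionic determinants cancel. Formal loops stay infinitesimally close to arcs, so these sheaves take no account of the compact curves in $X$, and (0.1.1) is a series of Chern numbers. We follow the same determinants over the spaces of all stable maps, and find that the rational curves can determine the whole series.

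**(0.2)** Assume that $c_1(X)$ is divisible by an integer $N\ge2$, and let $y=e^{2\pi i\zeta}$ be a primitive $N$-th root of unity. Then (0.1.1) is, up to normalization, Hirzebruch's elliptic genus of level $N$.

Let $\mathbb C[[Q]]$ be the Novikov ring of effective classes in $H_2(X,\mathbb Z)/\text{torsion}$, and $K$ an algebraic closure of its fraction field. The small quantum cohomology $QH=(H^*(X)\otimes K,*)$ is a product of local algebras $(R_x,\mathfrak m_x)$. We call the finite set of indices $x$ the *quantum spectrum*. The operator $\sigma$ equal to $y^p$ on $H^{p,p'}(X)$ is an automorphism of $QH$, so it permutes the spectrum.

Big quantum cohomology deforms $R_x$ to an algebra $\widehat R_x$ over $K[[t]]$, where $t$ denotes linear coordinates on $H^{\rm ev}(X)$. Call $x$ *regular* if $\widehat R_x$ is purely even and is a regular local ring. Put

$$\vartheta(u)=\prod_{j\ge1}(1-uq^j)(1-u^{-1}q^j).$$

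We prove in Theorem 3.4.2 that if every fixed point of $\sigma$ is regular, then

$$\mathrm{Ell}(X)=\sum_{\sigma x=x}\operatorname{tr}(\sigma|R_x)\ \prod_{j=1}^{r}\frac{\vartheta(y^{1-w_j})}{\vartheta(y^{w_j})},\tag{0.2.1}$$

where $y^{w_1},\dots,y^{w_r}$ are the eigenvalues of $\sigma$ on $\mathfrak m_x/\mathfrak m_x^2$. We do not assume that $X$ is Fano, that it carries a group action, or that its curves are unobstructed.

**(0.3)** Formula (0.2.1) is a mirror theorem. Regularity is the intrinsic form of the condition that $\widehat R_x$ be the Jacobian ring of an unfolding of an isolated singularity, see [He]. So it holds whenever $X$ has a Landau–Ginzburg mirror with isolated critical points. If no $w_j$ is divisible by $N$, the term of $x$ is Witten's elliptic genus [W] of a Landau–Ginzburg model whose variables have weights $w_j$ and whose potential has weight 1. The formula makes no reference to a mirror, however: the weights are read off from quantum cohomology. The theta quotients come from the non-reduced points, where $QH$ fails to be semisimple.

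Landau–Ginzburg formulas for elliptic genera were obtained for hypersurfaces and complete intersections in [GM], [GO], starting from the equations of $X$. Vanishing and constancy theorems were obtained from group actions in [Hi], [HS], [HM]. The action of $\sigma$ on the quantum spectrum is central in [KuS], and its consequences for Betti numbers, which concern the term $q=0$ of (0.2.1), are studied in [BG].

We do not evaluate the contribution of a fixed point which is not regular. We also prove nothing about the Witten genus, for which there are no fermions to cancel the determinant.

**(0.4)** The first step is to define Gromov–Witten integrals in which the fermions are twisted by an $N$-torsion line bundle $L$ on the source curve. After the twist the two determinants differ by the Deligne pairing $\langle\det T_X,L\rangle$, and the divisibility of $c_1(X)$ trivializes this line.

The idea of integrating forms with values in another bundle with the same determinant comes from the $(0,2)$ correlators of Katz and Sharpe [KaS]. Section 1 sets it up on derived stacks. A comparison of coherent traces with virtual classes, of the kind given in (1.3.2)(c), also appears in the appendix of [Vir]. In Section 2 we obtain, in genus one, a linear form on $QH$ supported at the fixed points of $\sigma$. The constant maps contribute $\mathrm{Ell}(X)$ to its value on 1, by a computation close to Costello's [C].

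**(0.5)** The second step, in Section 3, evaluates this form at a regular point. We attach an untwisted curve of genus 2 and use the fact that $\mathcal M_3$ has only constant functions.

Done directly, this gives $0=0$ at a non-reduced point, because each handle contributes the Hessian of the potential [Va], which is nilpotent. We therefore integrate generators of $\mathfrak m_x$ over all 1-cycles of the new handles. In physics such insertions are known to produce a Hessian determinant, cf. [LNS]. We show that at a regular point they cancel the contribution of the handle exactly. The determinant lines of these insertions then produce the theta quotient.

## 1. Twisted integrals on derived stacks.

### (1.1) Minors

Stacks are derived and locally of finite presentation over $\mathbb C$. Fiber products and functors between sheaves are derived. A *two-term complex* is a perfect complex of Tor-amplitude $[-1,0]$. For a perfect complex $\mathcal F$ of rank $r$ and a vector bundle $W$ put

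$$\operatorname{Det}\mathcal F=(\det\mathcal F)[r],\qquad \Lambda W=\bigoplus_p(\wedge^pW)[p],$$

with signs given by the Koszul rule. For a quasi-smooth morphism put $\omega_{Y/B}=\operatorname{Det}\mathbb L_{Y/B}$. We identify Hodge and Betti cohomology so that cycle classes correspond.

The elliptic genus will come from nilpotent functions on a derived scheme, so identities cannot be checked on classical truncations. We use the following principle instead. Let $\mathfrak S$ be a (possibly higher) Artin stack which is smooth over a reduced classical stack. Then the maps between two vector bundles on $\mathfrak S$ form a set, and a map is determined by its restriction to a dense open subset of an atlas. We will define maps and check identities on classifying stacks of this kind, and then pull back.

For example, the stack of maps $W\to\mathcal F$ from a vector bundle to a two-term complex of rank $r$ is smooth. It has an atlas formed by pairs of matrices $d:K^{-1}\to K^0$ and $\phi:W\to K^0$. For $r\ge0$ the formula $w\mapsto\phi(w)\wedge\wedge^{\max}d$ defines a map $\wedge^rW\to\det\mathcal F$. On the dense locus where $\mathcal F$ is a vector bundle it equals $\wedge^r\phi$, so it descends. Extending by zero in the other degrees, we get the *minor map*

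$$m_{\mathcal F}:\Lambda W\to\operatorname{Det}\mathcal F .$$

It is zero if $r<0$.

### (1.2) Traces

By an *immersion* we mean a finite, unramified, quasi-smooth morphism.

**(1.2.1) Lemma.** *An immersion $i:Z\to S$ has a Gysin map $i_*\omega_{Z/S}\to\mathcal O_S$, which identifies $i_*\omega_{Z/S}$ with the dual of $i_*\mathcal O_Z$. Gysin maps commute with base change and composition, and they are the classical ones when $Z$ and $S$ are smooth.*

*Proof :* (For closed immersions compare [GR, ch. 9].) Let $\mathcal Q_c$ be the stack whose $S$-points are the immersions of codimension $c$ into $S$. The disjoint union of the $k$ obvious coordinate subspaces of codimension $c$ in $(\mathbb A^c)^k$ defines a map $(\mathbb A^c)^k\to\mathcal Q_c$.

To lift an $S$-point along this map, one first splits $Z$ into $k$ open and closed pieces $Z_j$, each closed in $S$. This is an étale choice. One then chooses $c$ sections of $I_j=\operatorname{fib}(\mathcal O_S\to\mathcal O_{Z_j})$ which cut out $Z_j$. This is a smooth choice, since $I_j$ is perfect and connective and the condition is open. Lifts exist locally, so we have a smooth atlas.

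Thus the source and target of the universal immersion are smooth, and the fundamental local isomorphism applies to it. We pull it back. Composable pairs of immersions are classified by a stack with a similar atlas, built from flags of coordinate subspaces. This gives compatibility with composition. □

**(1.2.2) Definition.** *Let $B$ be a smooth scheme. A Deligne–Mumford stack $Y$ over $B$ is admissible if it has an immersion into $P\times B$, with $P$ a smooth proper Deligne–Mumford stack.*

The Gysin map followed by integration over $P$ gives

$$\operatorname{Tr}:H^0(Y,\omega_{Y/B})\to\mathcal O(B).$$

This does not depend on $P$. Indeed, given a second choice $P'$, factor $Y\to P\times P'\times B$ through $Y\times P'$. The first arrow is a base change of the diagonal of $P'$, whose Gysin map is a right inverse to integration over $P'$. The second arrow is a base change of $Y\to P\times B$. So $P\times P'$ gives the same trace as $P$, and likewise the same as $P'$. By (1.2.1), traces commute with base change in $B$, with products and with Gysin maps.

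**(1.2.3) Example.** The derived stack of stable maps $\mathbf R\overline{\mathcal M}_{g,m}(X,\beta)$ of [STV] is admissible. Its truncation embeds in a smooth proper Deligne–Mumford stack [Kr, §5]. Such an embedding is given by a vector bundle on which the automorphism groups act faithfully, a line bundle ample on the coarse space, and finitely many sections of highly twisted associated bundles. The bundles are built from direct images of tautological line bundles on the universal curve, so they exist on the derived stack. The sections lift by Serre vanishing.

### (1.3) Twists

**(1.3.1) Definition.** *A twist of an admissible $Y/B$ is a two-term complex $\mathcal F$ with an isomorphism $\operatorname{Det}\mathcal F\simeq\omega_{Y/B}$. Given $W\to\mathcal F$ and $\alpha\in H^0(Y,\Lambda W)$, put*

$$\int_{\mathcal F}\alpha=\operatorname{Tr}\,m_{\mathcal F}(\alpha).$$

Classes of nonzero degree have integral zero. We also allow an isomorphism $\operatorname{Det}\mathcal F\otimes M\simeq\omega_{Y/B}$ for a line bundle $M$. Then $\alpha$ has coefficients in $M$, and nothing below changes.

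Let $i:Y'\to Y$ be an immersion with conormal bundle $\mathcal N$, and suppose given a map $\mathcal N\to i^*W$. Its top exterior power is a section of $i^*\Lambda W\otimes\omega_{Y'/Y}$. Let $\mathrm{cl}(i)\in H^0(Y,\Lambda W)$ be the Gysin image of this section. The complex $\mathcal F'=\operatorname{cone}(\mathcal N\to i^*\mathcal F)$ is a twist of $Y'$.

**(1.3.2) Proposition.** *Let $B$ be a point.*

*(a) We have $\int_{\mathcal F'}i^*\alpha=\int_{\mathcal F}\alpha\cdot\mathrm{cl}(i)$.*

*(b) On a product $Y_1\times Y_2$ we have $\int_{\mathcal F_1\oplus\mathcal F_2}\alpha_1\alpha_2=\int_{\mathcal F_1}\alpha_1\cdot\int_{\mathcal F_2}\alpha_2$.*

*(c) Let $h:Y\to X'$ be a morphism to a smooth projective variety, and take $\mathcal F=\mathbb L_Y$, $W=h^*\Omega_{X'}$. Then $\int_{\mathcal F}h^*\alpha=\int_{[Y]^{\rm vir}}h^*\alpha$.*

*Proof :* In (a) and (b) the corresponding identities between minor maps are evident for matrices, so they hold by (1.1). Now take traces.

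For (c), choose an immersion $i:Y\to P$ of codimension $c>0$ through which $h$ factors. By (a), applied to $\mathcal F=W=\Omega_P$, the left side is $\int_P\alpha\cdot\mathrm{cl}(i)$.

The classes $\mathrm{cl}(i)$ and $\mathrm{ch}_c(i_*\mathcal O_Y)$ are pulled back from $H^c(\mathcal Q_c,\Omega^c)$. There both come from cohomology with supports in the image of the universal immersion. On each smooth chart, cohomology with these supports vanishes below degree $c$. By descent, a class of degree $c$ is therefore determined at the generic points of the support, hence by its image in $H^c_0(\mathbb A^c,\Omega^c)$. This image is $GL_c$-invariant, and the invariants form a line. So the two classes are proportional, and a point of $\mathbb P^c$ shows that they are equal.

Finally $\mathrm{ch}_c(i_*\mathcal O_Y)=i_*[Y]^{\rm vir}$. This is the leading term of the virtual Riemann–Roch formula $\mathrm{ch}(i_*\mathcal O_Y)=i_*(\mathrm{Td}(\mathcal N^\vee)^{-1}\cap[Y]^{\rm vir})$, see [Kh]. □

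We next treat degenerations. Let $\mathfrak M\to B$ be a flat morphism from a smooth Artin stack, whose fiber $\mathfrak M_0$ over $0\in B$ has normal crossings. Let $\nu:\mathfrak M'\to\mathfrak M_0$ be the normalization. Let $Y\to\mathfrak M$ be quasi-smooth, with $Y/B$ admissible, and let $Y_0$, $Y'$ be its base changes to $\mathfrak M_0$, $\mathfrak M'$. Suppose given:

(i) perfect complexes $\mathcal A$ on $\mathfrak M_0$ and $\mathcal A'$ on $\mathfrak M'$, with isomorphisms $\operatorname{Det}\mathcal A\simeq\omega_{\mathfrak M_0}$ and $\operatorname{Det}\mathcal A'\simeq\omega_{\mathfrak M'}$;

(ii) a map $\nu^*\mathcal A\to\mathcal A'$ which, over a dense open substack, is an isomorphism respecting these identifications;

(iii) a triangle $\mathcal A\to\mathcal F\to\mathcal G$ on $Y_0$, with $\operatorname{Det}\mathcal G\simeq\omega_{Y_0/\mathfrak M_0}$, and a map $W\to\mathcal F$.

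Let $\mathcal F'$ be the pushout of $\mathcal F$ along $\mathcal A\to\mathcal A'$ on $Y'$.

**(1.3.3) Proposition.** *If $\mathcal F$, $\mathcal G$, $\mathcal F'$ are two-term complexes, then $\int_{\mathcal F}\alpha=\int_{\mathcal F'}\nu^*\alpha$.*

*Proof :* Let $\mathrm{tr}_\nu:\nu_*\omega_{\mathfrak M'}\to\omega_{\mathfrak M_0}$ be the classical trace. Its composite with the Gysin map of $\mathfrak M_0\to\mathfrak M$ is the Gysin map of $\mathfrak M'\to\mathfrak M$. The traces of $Y_0$ and of $Y'$ are both obtained by mapping to $H^0_{P\times0}(P\times B,\omega_{P\times B})$ and taking the residue. Hence $\operatorname{Tr}_{Y_0}\circ\,\mathrm{tr}_\nu=\operatorname{Tr}_{Y'}$. It remains to prove that

$$m_{\mathcal F}=\mathrm{tr}_\nu\circ m_{\mathcal F'}\circ\nu^*\ :\ \Lambda W\to\operatorname{Det}\mathcal G\otimes\omega_{\mathfrak M_0}.$$

Let $\mathfrak S\to\mathfrak M_0$ classify the diagrams $\mathcal A\to\mathcal F\leftarrow W$ for which $\mathcal F,\mathcal G,\mathcal F'$ are two-term. Its relative tangent complex is an extension of $\operatorname{RHom}(\mathcal G,\mathcal F)[1]$ by $\operatorname{RHom}(W,\mathcal F)$. Both are connective, so $\mathfrak S$ is smooth over the reduced stack $\mathfrak M_0$. The identity holds over a dense open substack by (ii), so it holds everywhere. □

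## 2. Twisted correlators.

### (2.1) The determinantal anomaly

For a family $\pi:C\to S$ of proper nodal curves, possibly disconnected, write $\lambda(V)=\det R\pi_*V$. Let $L$ be a line bundle with an isomorphism $L^N\simeq\mathcal O$, and let $V$ be a vector bundle of rank $n$ with an isomorphism $\det V\simeq A^N$. Put

$$\eta(L)=\lambda(L)\,\lambda(\mathcal O)^{-1},\qquad \mathsf D(V,L)=\lambda(V\otimes L)\,\lambda(V)^{-1}\,\eta(L)^{-n}.$$

By the normalization sequence, $\mathsf D(V,L)$ is unchanged when a node is normalized.

**(2.1.1) Lemma.** *(a) The line bundle $\mathsf D(V,L)$ has a trivialization compatible with base change, disjoint unions and normalization of nodes. It is the obvious one if $L$ is trivial as an $N$-th root of $\mathcal O$.*

*(b) The line bundle $\eta(L)^{2N}$ is canonically trivial.*

*Proof :* The data are classified by a smooth stack, so we may take $S$ smooth. Locally choose a rational section $s$ of $L$ whose divisor $D$ is a combination of sections avoiding the nodes. Filtering $V(D)$ identifies $\mathsf D(V,L)$ with the norm of $\det V$ along $D$. This is Deligne's isomorphism $\mathsf D(V,L)\simeq\langle\det V,L\rangle$, and it is independent of $s$, see [D, §7]. Now

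$$\langle A^N,L\rangle=\langle A,L^N\rangle=\mathcal O,\qquad \langle a^N,s\rangle\mapsto s^N(\operatorname{div}a).$$

The properties in (a) are read off from this formula.

For (b), Serre duality gives $\langle L,\omega_CL^{-1}\rangle=\eta(L)^{-2}$, where $\omega_C$ is the dualizing sheaf. The $N$-th power of the left side is trivial. □

Call a local generator of $\eta(L)$ *flat* if its $2N$-th power is constant in this trivialization. We use the same word for tensor products of torsion line bundles of this kind.

### (2.2) The twisted cotangent complex

Fix a line bundle $A$ on $X$ with $A^N\simeq\det T_X$. Let $\mathcal B_{g,m}$ be the stack of stable curves $(\Sigma,o_1,\dots,o_m)$ with a connected étale $\mu_N$-torsor $\widetilde\Sigma\to\Sigma$. It is étale over $\overline{\mathcal M}_{g,m}$. Let $L$ be the associated $N$-torsion line bundle, regarded as an eigensheaf of the direct image of $\mathcal O_{\widetilde\Sigma}$.

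For a scheme $B$ étale over $\mathcal B_{g,m}$ and $k\ge0$ put

$$\mathfrak M=\mathfrak M_{g,m+k}\times_{\overline{\mathcal M}_{g,m}}B,\qquad 
\mathcal M=\mathbf R\overline{\mathcal M}_{g,m+k}(X,\beta)\times_{\overline{\mathcal M}_{g,m}}B,$$

where $\mathfrak M_{g,m+k}$ is the stack of prestable curves. A point of $\mathcal M$ is a stable map $f:C\to X$ with a contraction $C\to\Sigma$. The curve $C$ carries $m$ *fixed* points $o_i$ and $k$ *moving* points $z_l$. The stack $\mathfrak M$ is smooth and is flat over $B$, see [B], and $\mathcal M/B$ is admissible.

Let $\widetilde{\mathfrak M}$, $\widetilde{\mathcal M}$ be the same stacks for $\widetilde\Sigma$, with each marked point replaced by an unordered $N$-tuple. The group $\mu_N$ acts on them. Sending $C$ to $C\times_\Sigma\widetilde\Sigma$ defines maps $\mathfrak M\to\widetilde{\mathfrak M}$ and $\mathcal M\to\widetilde{\mathcal M}$, equivariant for the trivial action on the source. Pull back the triangle

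$$\mathbb L_{\widetilde{\mathfrak M}/B}\to\mathbb L_{\widetilde{\mathcal M}/B}\to\mathbb L_{\widetilde{\mathcal M}/\widetilde{\mathfrak M}}$$

and take the isotypic component dual to that of $L$. We get a triangle

$$\mathcal A\to\mathcal F\to\mathcal G,\qquad \mathcal G=\bigl(R\pi_*(f^*T_X\otimes L)\bigr)^\vee,$$

with $\mathcal A$ defined on $\mathfrak M$. Both $\mathcal F$ and $\mathcal G$ are two-term complexes. Evaluation at the marked points of the cover gives maps

$$\mathrm{ev}_z^*\Omega_X\otimes L_z^{-1}\to\mathcal F,\qquad z_l^*\,\mathbb L_{\Sigma/B}\otimes L_{z_l}^{-1}\to\mathcal F,\tag{2.2.1}$$

where $z$ is any marked point and $z_l$ is a moving one.

**(2.2.2) Lemma.** *There is a canonical isomorphism*

$$\operatorname{Det}\mathcal F\simeq\omega_{\mathcal M/B}\otimes\eta(L)^{-n}\otimes\bigotimes_lL_{z_l}^{-1}.$$

*Proof :* By (2.1.1) we have $\operatorname{Det}\mathcal G\simeq\omega_{\mathcal M/\mathfrak M}\otimes\eta(L)^{-n}$. On the dense open substack of $\mathfrak M$ where $C=\Sigma$, the complex $\mathcal A$ is $\bigoplus_l(\Omega_\Sigma\otimes L^{-1})_{z_l}$. There we get

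$$\operatorname{Det}\mathcal A\simeq\omega_{\mathfrak M/B}\otimes\bigotimes_lL_{z_l}^{-1}.$$

We claim that this isomorphism has no zeros or poles on $\mathfrak M$. It suffices to check this in codimension one, so we may assume $\Sigma$ smooth.

Choose disjoint discs around the images in $\Sigma$ of the marked points and of the contracted components. Nearby points of $\mathfrak M$ are given by independent modifications of these discs. Each disc has $N$ disjoint lifts to $\widetilde\Sigma$. So analytically locally $\widetilde{\mathfrak M}$ is the $N$-th fiber power of $\mathfrak M$ over $B$, the group permutes the factors cyclically, and $\mathfrak M$ is the diagonal. Hence $\mathcal A\simeq\mathbb L_{\mathfrak M/B}$ locally, compatibly with the generic identification. □

### (2.3) Correlators and gluing

Put $H^\circ=\bigoplus_pH^{p,p}(X)$. At a fixed point $o_i$ we insert a class $b_i\in H^{p_i,p_i}(X)$. At a moving point $z$ we insert a product $a\xi$, where $a\in H^{w,w}(X)$ and

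$$\xi\in H^0(\Sigma,\Omega_{\Sigma/B}\otimes L^{-w})\qquad\text{or}\qquad \xi\in H^1(\Sigma,L^{1-w}).$$

We always use equally many $\xi$ of the two kinds.

A section $\xi$ of the first kind gives, by (2.2.1), a map $L_z^{w-1}\to\mathcal F$. Let $W$ be the sum of these line bundles and of all the bundles $\mathrm{ev}_z^*\Omega_X\otimes L_z^{-1}$. Each moving insertion is then a class of degree $\mp1$ in $\Lambda W\otimes L_z$. The factors $L_z$ cancel those in (2.2.2). So we can integrate the product of all insertions, and sum over $\beta$ with weights $Q^\beta$. The result is

$$Z_\Sigma(b_1,\dots,b_m;\,a_1\xi_1,\dots,a_k\xi_k)\ \in\ \Bigl(\eta(L)^{-n}\otimes\bigotimes_iL_{o_i}^{p_i}\Bigr)[[Q]].$$

It is multilinear, its coefficients are regular sections on $B$, and it commutes with base change.

For a single smooth curve $\Sigma$ and classes $\xi_l\in H^*(\Sigma)$, write $\langle b_1,\dots,b_m;a_1\xi_1,\dots,a_k\xi_k\rangle_\Sigma$ for the corresponding series of ordinary integrals over $[\mathcal M]^{\rm vir}$. Let $(\ ,\ )$ be the Poincaré pairing.

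**(2.3.1) Proposition.** *(a) Let $\Sigma=E\cup\Sigma'$ be a union of two smooth curves meeting at one point, with $E$ of genus one and all the $o_i$ on $\Sigma'$. Suppose that the torsor is trivialized over $\Sigma'$ and that each $\xi_l$ restricts to zero on $E$. Then*

$$Z_\Sigma(b_1,\dots,b_m;a_1\xi_1,\dots,a_k\xi_k)=Z_E(c),$$

*where $c\in H^\circ[[Q]]$ is defined by $(c,b)=\langle b_1,\dots,b_m,b;a_1\xi_1,\dots,a_k\xi_k\rangle_{\Sigma'}$ for all $b$.*

*(b) Let $\Sigma$ be the nodal cubic with one marked point, and let $L$ have gluing constant $y^{-1}$. Trivialize $\eta(L)$ by means of the normalization. Then $Z_\Sigma(b)=\operatorname{str}\bigl(\sigma^{\pm1}\circ(b\,*)\bigr)$, the sign depending only on the ordering of the branches.*

*Proof :* Let $0\in B$ represent $\Sigma$. The smoothing parameter of its node pulls back to the product of the smoothing parameters of the nodes of $C$ in the chain lying over it. So $\mathfrak M_0$ has normal crossings, and its normalization $\mathfrak M'$ classifies curves with a choice of one of these nodes, cf. [B].

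Thus $\mathfrak M'$ is the stack of type $\mathfrak M$ attached to the normalization of $\Sigma$, with the two branches as new fixed points. Let $\mathcal A'$ be its complex of type $\mathcal A$. Gluing the covers gives a map $\nu^*\mathcal A\to\mathcal A'$. It is the identity where $C=\Sigma$.

Mapping stacks turn the gluing of curves into fiber products, cf. [MR]. Hence $\mathcal M'=\mathcal M\times_{\mathfrak M}\mathfrak M'$ is the stack of stable maps over the normalization of $\Sigma$, pulled back along the diagonal of $X$. The same holds for the cover. So the pushout $\mathcal F'$ is the isotypic component of the cotangent complex of the glued stack for the cover. In particular it is two-term. By (1.3.3) we may integrate over $\mathcal M'$.

In case (a), the components of $\mathcal M'$ with a moving point over $E$ contribute zero, by the assumption on the $\xi_l$. The other components are $\mathcal M_1\times_X\mathcal M_2$, where $\mathcal M_1$ belongs to $E$ and $\mathcal M_2$ to $\Sigma'$. The cover consists of $\widetilde E$ and $N$ copies of $\Sigma'$. Therefore

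$$\mathcal F'=\operatorname{cone}\bigl(\Omega_X\xrightarrow{(1,-1)}\mathcal F_1\oplus\mathbb L_{\mathcal M_2}\bigr).$$

By (2.1.1)(a) and the construction in (2.2.2), its structure of a twist is induced by that of $\mathcal F_1$ and the tautological one on $\mathbb L_{\mathcal M_2}$. Now (1.3.2)(a) inserts the class $[\Delta]$ of the diagonal of $X$. Its Künneth decomposition and (1.3.2)(b),(c) give the claim.

In case (b), the cover is a cycle of $N$ rational curves. Therefore

$$\mathcal F'=\operatorname{cone}\bigl(\Omega_X\xrightarrow{(1,-y^{\pm1})}\mathbb L_{\mathbf R\overline{\mathcal M}_{0,3}(X,\beta)}\bigr).$$

By (2.1.1)(a), its structure of a twist is induced by the tautological one. This time (1.3.2)(a) inserts $(1\otimes\sigma^{\pm1})[\Delta]$. Pairing this class with the three-point function of $b$ gives the supertrace. □

### (2.4) Genus one

Let $E_q$, $|q|<1$, be the Tate curve, with $q=e^{2\pi i\tau}$. Let $L$ be the line bundle given by the point $y^{-1}$ of $\operatorname{Pic}^0E_q=\mathbb C^*/q^{\mathbb Z}$. Fix a flat generator of $\eta(L)$ over the disc. Then $Z_{E_q}$ becomes a map $H^\circ\to\mathbb C[[Q]]$ whose coefficients are holomorphic in $q$. For each $q$ we extend it $K$-linearly to

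$$\Psi_q:H^\circ\otimes K\to K .$$

The idempotents of $QH$ lie in $H^\circ\otimes K$, because they are fixed by the torus of automorphisms defining the grading by $p-p'$.

For a vector bundle $U$ of Euler characteristic zero, let $\mathrm{can}(U)$ be the canonical section of $\lambda(U)^{-1}$. Trivialize $\lambda(\mathcal O)=H^0(E_q,\omega_{E_q})$ by the standard invariant differential. If $N\nmid j$, define a nowhere vanishing function $\kappa_j(q)$ by

$$\mathrm{can}(L^j)=\kappa_j\cdot\bigl(\text{a flat generator of }\eta(L^j)^{-1}\bigr),\qquad \kappa_j(0)=1 .$$

If $N\mid j$, put $\kappa_j=1$.

**(2.4.1) Proposition.** *Let $0<|q|<1$. There are nonzero constants $c_n$, $c'_n$, depending only on $n$ and $y$, such that:*

*(a) $\Psi_q(a*b)=0$ for $a\in H^{p,p}(X)$ with $N\nmid p$, and any $b\in H^\circ$;*

*(b) $\Psi_0(\epsilon)=c_n\operatorname{str}(\sigma\,|\,\epsilon*QH)$ for every $\sigma$-invariant idempotent $\epsilon$;*

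*(c) the coefficient of $Q^0$ in $\Psi_q(1)$ is $c'_n\bigl(\kappa_1\vartheta(1)/\vartheta(y)\bigr)^n\,\mathrm{Ell}(X)$.*

*Proof :* (a) Consider the family of two-pointed stable curves obtained by letting $o_2$ run over $E_q$. Each coefficient of $Z(b,a)$ is a section of $L^p$ on $E_q$, hence is zero. At $o_2=o_1$ the correlator equals $\Psi_q(a*b)$, by (2.3.1)(a).

(b) This is (2.3.1)(b). The sign there does not matter, since by Poincaré duality the supertraces of $\sigma$ and $\sigma^{-1}$ on $\epsilon*QH$ differ by the factor $y^n$.

(c) Let $Y$ be the derived scheme of maps $E_q\to X$ of degree 0, and $V$ the pullback of $T_X$ to $Y\times E_q$. We must compute the trace of $\mathrm{can}(V\otimes L)$, regarded as a section of $\omega_Y=\lambda(V)^{-1}$ by (2.1.1).

The coordinate $v$ on $\operatorname{Pic}^0E_q=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ gives a generator of $H^1(E_q,\mathcal O)$, that is, a map $E_q\to B\mathbb G_a$. It identifies $Y$ with $\operatorname{Map}(B\mathbb G_a,X)=\operatorname{Spec}_X\Lambda\Omega_X$, since it induces isomorphisms on truncations and on tangent complexes.

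Any vector bundle $U$ on $X$ thus acquires on $Y$ a nilpotent endomorphism $u_U$, the Atiyah class of [BN]. It has weight one for the dilations of $\mathbb G_a$, so it lies in $H^1(X,\Omega_X\otimes\operatorname{End}U)$. It is natural in $(X,U)$, and additive for tensor products of line bundles. By the splitting principle, its eigenvalues are a universal multiple of the Chern roots of $U$.

Put $u=u_{T_X}$. The cohomology of $V$ is the complex $T_X\xrightarrow{u}T_X$. This gives a generator $\mathrm{vol}$ of $\omega_Y$ with $\mathrm{can}(V)=\det(u)\,\mathrm{vol}$. Multiplication by $\mathrm{vol}$, followed by the Gysin map of $Y\to X$, is a map $\Lambda\Omega_X\to\Omega^n_X[n]$. It is homogeneous and natural for étale maps, so it is a universal multiple of the projection. Hence for every invariant power series $F$ on $\mathfrak{gl}_n$ we have

$$\operatorname{Tr}\bigl(F(u)\,\mathrm{vol}\bigr)=\gamma_n\int_XF(x_1,\dots,x_n),\tag{2.4.2}$$

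where the $x_i$ are the Chern roots of $T_X$ and $\gamma_n$ depends only on $n$. Taking $F=\det$ and $X=\mathbb P^n$, we get $\gamma_n=1$ from (1.3.2)(c).

The bundle $V$ and the root of its determinant are pulled back from $[\widehat{\mathfrak{gl}}_n/G]$. Here the hat denotes completion at 0, and $G=\{(g,h)\in GL_n\times\mathbb G_m:\det g=h^N\}$. So $\mathrm{can}(V\otimes L)=F(u)\,\mathrm{vol}$ for an invariant series $F$, which can be computed on sums of line bundles.

On the abelian variety $\{(v_1,\dots,v_n,a)\in E_q^{n+1}:\sum v_i=Na\}$, the ratio $\mathrm{can}(V\otimes L)/\mathrm{can}(V)$ is a rational function with divisor $\sum\{v_i=\zeta\}-\sum\{v_i=0\}$. Let $\theta$ be the odd Jacobi theta function, and put

$$f(v)=\theta(v-\zeta)/\theta(v).$$

We have $f(v+1)=f(v)$ and $f(v+\tau)=yf(v)$. Since $y^N=1$, the product $\prod f(v_i)$ is a rational function on the same abelian variety, and it has the same divisor. Moreover $F(0)$ is a constant multiple of $\kappa_1^n$. Therefore

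$$F=\text{const}\cdot\Bigl(\kappa_1\frac{\theta'(0)}{\theta(-\zeta)}\Bigr)^n\prod_iv_if(v_i).$$

Now $\theta'(0)/\theta(-\zeta)$ is a constant multiple of $\vartheta(1)/\vartheta(y)$. By Riemann–Roch, $\mathrm{Ell}(X)=y^{n/2}\int_X\prod x_if(x_i)$. We conclude by (2.4.2). □

## 3. The quantum spectrum and the elliptic genus.

### (3.1) Reduced Euler classes

Let $E$ be an elliptic curve, and $\alpha,\alpha'$ a symplectic basis of $H^1(E)$. For a sequence $\mathbf a=(a_1,\dots,a_r)$ in $H^\circ$, define a class $e_{\mathbf a}(t)$ by

$$(e_{\mathbf a}(t),b)=\sum_{k\ge0}\frac1{k!}\langle b;\ a_1\alpha,a_1\alpha',\dots,a_r\alpha,a_r\alpha',\ \underbrace{t,\dots,t}_k\,\rangle_E .$$

Put $e_{\mathbf a}=e_{\mathbf a}(0)\in H^\circ[[Q]]$. For $r=0$ we get the quantum Euler class $e(t)$, which satisfies $(e(t),b)=\operatorname{str}(b\,*_t)$.

Let $\mathbb K$ be an algebraic closure of the fraction field of $K[[t]]$. Let $\varphi$ be a character of the big quantum cohomology over $\mathbb K$ whose local factor is one-dimensional, and let $\epsilon_\varphi$ be its idempotent.

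**(3.1.1) Proposition.** *The 1-form $a\mapsto\varphi(a)$ on $H^{\rm ev}(X)$ is closed, and*

$$\varphi(e_{\mathbf a}(t))=\pm\,\varphi(e(t))\,\det\bigl(\partial_{a_j}\varphi(a_l)\bigr)_{j,l\le r},$$

*with a sign depending only on $r$.*

*Proof :* By the formula for the derivative of a simple eigenvalue, $(\epsilon_\varphi,\epsilon_\varphi)\,\partial_{a'}\varphi(a)$ is the fourth derivative of the genus 0 potential evaluated on $a,a',\epsilon_\varphi,\epsilon_\varphi$. This is symmetric in $a$ and $a'$, so $\varphi$ is closed.

Let $\mathbf t=t+s\alpha+s'\alpha'+v\,[\mathrm{pt}]$ be the general even point of $H^{\rm ev}(X)\otimes H^*(E)$. Thus $s$ and $s'$ have odd coordinates. Put

$$G(\mathbf t;b)=\sum_k\frac1{k!}\langle b;\mathbf t,\dots,\mathbf t\rangle_E,\qquad G=G(\mathbf t;1).$$

The divisor on which two marked points have the same image in $E$ is the sum of the boundary divisors on which both lie on a rational tail. Apply the splitting axiom to this divisor, first for a moving point and the fixed point, then for two moving points. We get

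$$\partial_{a[\mathrm{pt}]}G(\mathbf t;b)=G(\mathbf t;a*_tb),\tag{3.1.2}$$

$$\partial^2_{(a\otimes a')[\Delta_E]}\,G=\partial_{a*_{\mathbf t}a'}\,G.\tag{3.1.3}$$

In (3.1.3) the class $[\Delta_E]$ is expanded by Künneth, and the big product is extended $H^*(E)$-linearly. Tails containing the fixed point do not contribute to (3.1.3), by the unit axiom.

By (3.1.2) we have $G=G(\mathbf t|_{v=0};\exp_{*_t}v)$. So $G$ is a finite sum, over the characters $\psi$ of the big quantum cohomology, of terms

$$G_\psi=e^{\psi(v)}P_\psi,$$

with $P_\psi$ a polynomial in $v,s,s'$ over $\mathbb K$. The exponentials are independent over polynomials, so each $G_\psi$ satisfies (3.1.3). At $s=s'=0$ we have $G=\operatorname{str}\exp(v\,*_t)$, hence $P_\varphi=1$ there.

Write formally $\varphi=dU$, and put

$$G'=\exp\int_EU(\mathbf t)=\exp\bigl(\varphi(v)\pm\partial_s\varphi(s')\bigr).$$

This also satisfies (3.1.3). Indeed, the term containing second derivatives of $U$ vanishes because $[\Delta_E]^2=0$, and the remaining terms agree because $\varphi(a)\varphi(a')=\varphi(a*a')$.

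We claim that $G_\varphi=G'$. Otherwise, let $D$ be the component of $G_\varphi-G'$ of lowest degree in $s,s'$. This degree is positive. By (3.1.3), $D$ is killed by all the operators $\partial_{a\alpha}\partial_{a'\alpha'}+\partial_{a'\alpha}\partial_{a\alpha'}$. By monodromy, $D$ is invariant under $SL(H^1(E))$. By the first fundamental theorem for $SL_2$, these operators generate the algebra of invariant constant-coefficient operators in $s,s'$. Since $SL_2$ is reductive, $D=0$. This proves the claim.

Now differentiate in the directions $a_j\alpha$, $a_j\alpha'$ and set $s=s'=v=0$. We get $(e_{\mathbf a}(t),\epsilon_\varphi)=\pm\det(\partial_{a_j}\varphi(a_l))$, while $(e(t),\epsilon_\varphi)=1$. □

### (3.2) Regular points

For integers $w_1,\dots,w_r$, let $r_0$ be the number of those congruent to 0 modulo $N$, and $r_1$ the number of those congruent to 1.

**(3.2.1) Proposition.** *Let $x$ be a regular fixed point. Then $R_x\subset H^\circ\otimes K$, and there are classes $a_j\in H^{w_j,w_j}(X)$ such that the $a_j-a_j(x)$ form a basis of $\mathfrak m_x/\mathfrak m_x^2$. For any such classes, $e_{\mathbf a}$ is invertible in $R_x$, and $r_0\le r_1$.*

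*Proof :* The ring $\widehat R_x$ is a power series ring, finite and free over $K[[t]]$. Hence it is generically étale over $K[[t]]$, and (3.1.1) applies to all its characters.

Choose a basis of $H^{\rm ev}(X)$ consisting of classes of pure Hodge types $(p_j,p_j')$. Let $t_j$ be the coordinates, and $\phi_j\in\widehat R_x$ the images of the basis vectors. By (3.1.1), the form $\sum\phi_j\,dt_j$ is closed. It is invariant under the grading by $p-p'$, so its contraction with the generator of this grading is constant. Therefore

$$\sum_j(p_j-p'_j)\,t_j\phi_j=0 .$$

The terms linear in $t$ show that $\phi_j=0$ in $R_x$ whenever $p_j\ne p_j'$; compare [HMT]. This proves the first two assertions. We may now assume that the basis begins with $a_1,\dots,a_r$.

The functions $t_j,\phi_j$ embed $\operatorname{Spf}\widehat R_x$ in the cotangent bundle of $H^{\rm ev}(X)$ as a smooth Lagrangian. The vertical vectors in its tangent space form the dual of $\mathfrak m_x/\mathfrak m_x^2$, and $d\phi_1,\dots,d\phi_r$ are coordinates on them.

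Consider a tangent vector killed by $dt_j$ for all $j>r$. It is symplectically orthogonal to the vertical tangent vectors, so it is also killed by $dt_1,\dots,dt_r$. Hence it is vertical. It follows that

$$\phi_1-\phi_1(x),\ \dots,\ \phi_r-\phi_r(x),\quad t_j\ \ (j>r)$$

are coordinates on $\operatorname{Spf}\widehat R_x$.

In these coordinates the Jacobian of the projection to $H^{\rm ev}(X)$ is $J=\det(\partial t_j/\partial\phi_l)_{j,l\le r}$. The determinant in (3.1.1) is that of the inverse matrix. So $e_{\mathbf a}(t)=\pm\,e(t)/J$ in $\widehat R_x$.

For a finite flat complete intersection, the trace form equals the Jacobian times a generator of the dual module [SS]. The Poincaré form is also a generator of the dual module, and the trace form is $e(t)$ times it. Hence $e(t)/J$ is a unit.

Finally, $\sigma$ extends to $\widehat R_x$, with $t_j$ of weight $1-p_j$. So $R_x$ is the quotient of a power series ring in variables of weights $w_j$ by equations $t_1,\dots,t_r$ of weights $1-w_j$. Set the variables of nonzero weight equal to zero. We get an Artinian ring with $r_0$ generators and $r_1$ relations. Therefore $r_0\le r_1$. □

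### (3.3) Curves of genus three

Let $\mathbb E$ denote the Hodge bundle.

**(3.3.1) Lemma.** *Let $r_0\le r_1$. On a connected finite étale cover of $\mathcal M_{3,1}$, every regular section of $\mathbb E^{\otimes r_0}\otimes(\mathbb E^\vee)^{\otimes r_1}$ comes from a $GL_3$-invariant tensor. In particular it is zero if $r_0<r_1$.*

*Proof :* Consider a nonzero section of an irreducible summand, of highest weight $\mu=(\mu_1\ge\mu_2\ge\mu_3)$. We have $\sum\mu_i\le0$. Regard it as a section of a line bundle on the flag bundle of $\mathbb E$, and take its norm to $\mathcal M_{3,1}$. The norm descends to $\mathcal M_3$, since the fibers are proper and connected.

The Torelli map is finite and flat onto the complement of a locus of codimension 2 in the moduli stack of principally polarized abelian threefolds. Taking the norm again and extending, we get a nonzero Siegel modular form whose weight is a positive multiple of $\mu$. By Freitag's vanishing theorem [F], such a form exists only if $\mu_3\ge0$. So $\mu=0$.

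For $\mu=0$, apply the same argument to the coefficients of the characteristic polynomial of the section. They give Siegel modular forms of weight zero, which are constant. So the section is constant. □

**(3.3.2) Proposition.** *Let $a_j\in H^{w_j,w_j}(X)$, $j=1,\dots,r$, with $r_0\le r_1$. Then for all $b\in H^\circ\otimes K$,*

$$\Psi_q(e_{\mathbf a}*e_{\mathbf a}*b)=\Psi_0(e_{\mathbf a}*e_{\mathbf a}*b)\prod_{j=1}^r\frac{\kappa_{1-w_j}(q)}{\kappa_{w_j}(q)} .$$

*Both sides vanish if $r_0<r_1$.*

*Proof :* We may take $b\in H^{p,p}(X)$. Let $\mathcal B\subset\mathcal B_{3,1}$ be the open substack of curves which are smooth, or which have a single node, separating, with the torsor trivial on one side.

On $\mathcal B$, a section of $\omega_\Sigma\otimes L^{-w}$ has no residue at the node, by the residue theorem on the trivial side. So it lies in $\Omega_{\Sigma/\mathcal B}\otimes L^{-w}$. The spaces

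$$U_j=H^0(\Sigma,\omega_\Sigma\otimes L^{-w_j}),\qquad U'_j=H^1(\Sigma,L^{1-w_j})$$

form vector bundles on $\mathcal B$, of rank 2 or 3. By Serre duality,

$$\wedge^2U_j=\begin{cases}\lambda(L^{w_j})& w_j\not\equiv0,\\ \mathbb E^\vee\otimes\lambda(\mathcal O)& w_j\equiv0,\end{cases}
\qquad
\wedge^2U'_j=\begin{cases}\lambda(L^{1-w_j})^{-1}& w_j\not\equiv1,\\ \mathbb E\otimes\lambda(\mathcal O)^{-1}& w_j\equiv1.\end{cases}\tag{3.3.3}$$

Insert $b$ at the fixed point. For each $j$ insert $a_j$ at four moving points, twice with a class from $U_j$ and twice with a class from $U_j'$. Antisymmetrize in each pair. By (3.3.3), every $Q$-coefficient of the correlator is a section of

$$\mathbb E^{\otimes r_0}\otimes(\mathbb E^\vee)^{\otimes r_1}\otimes\mathcal T,\qquad 
\mathcal T=\eta(L)^{-n}\otimes L_o^{p}\otimes\bigotimes_j\eta(L^{1-w_j})\,\eta(L^{w_j})^{-1}.$$

By (2.1.1)(b), $\mathcal T$ has a flat generator on a finite étale cover. The smooth curves are dense. So by (3.3.1) the section is locally an invariant tensor times a flat generator of $\mathcal T$, and it is zero if $r_0<r_1$.

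Restrict to the family $\Sigma_q=E_q\cup\Sigma'$, $0<|q|<1$, where $\Sigma'$ is a fixed curve of genus 2 carrying the marked point and the trivial torsor. In $U_j$ and $U'_j$, the classes vanishing on $E_q$ form the spaces $H^{1,0}(\Sigma')$ and $H^{0,1}(\Sigma')$. Evaluate the correlator on fixed bases of these two spaces. We compute the result in two ways.

First, for each $j$ the four classes form a basis of $H^1(\Sigma')$, and the untwisted correlator of $\Sigma'$ is alternating in them. Degenerate $\Sigma'$ to a rational curve with two elliptic tails and use the splitting axiom. Together with (2.3.1)(a), this shows that the value is a nonzero constant times $\Psi_q(e_{\mathbf a}*e_{\mathbf a}*b)$.

Second, $\lambda_{\Sigma_q}(L^i)$ is the product of $\lambda_{E_q}(L^i)$ and a constant line. Under (3.3.3), the chosen element of $\wedge^2U_j$ is a constant multiple of $\mathrm{can}(L^{w_j})^{-1}$ if $w_j\not\equiv0$. The chosen element of $\wedge^2U'_j$ is a constant multiple of $\mathrm{can}(L^{1-w_j})$ if $w_j\not\equiv1$. In the remaining cases, these elements are constant with respect to the frame of $\mathbb E$ formed by the invariant differential of $E_q$ and the basis of $H^{1,0}(\Sigma')$. So each coefficient of the value is a constant times $\prod\kappa_{1-w_j}/\kappa_{w_j}$.

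Letting $q\to0$ determines the constants. □

### (3.4) The Lefschetz formula

**(3.4.1) Lemma.** *We have $\kappa_j=\vartheta(y^j)/\vartheta(1)$ for all $j$.*

*Proof :* Replacing $y$ by $y^j$ and $N$ by the order of $y^j$, we reduce to $j=1$. Take for $X$ a smooth quadric of dimension $n=2N$. Its quantum cohomology is semisimple [CMP], so $e$ is invertible. By (3.3.2) with $r=0$, the series $\Psi_q(1)$ is independent of $q$.

With $f$ as in the proof of (2.4.1), we have

$$\mathrm{Ell}(X)=y^{n/2}\,\frac{\theta'(0)}{\theta(-\zeta)}\ \operatorname*{Res}_{v=0}\frac{f(v)^{n+2}}{f(2v)}\,dv .$$

The function under the residue is elliptic. Its other poles are the four simple poles $v=(\zeta+a+b\tau)/2$, with $a,b\in\{0,1\}$. At such a point $f(v)=\pm e^{\pi ib\zeta}$, and the residue of $1/f(2v)$ is $y^{-b}\theta(\zeta)/2\theta'(0)$. So $\mathrm{Ell}(X)$ is independent of $q$. Its value at $q=0$ is 2.

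By (2.4.1)(c), the function $\kappa_1\vartheta(1)/\vartheta(y)$ is constant. It equals 1 at $q=0$. □

**(3.4.2) Theorem.** *Let $X$ be a smooth connected complex projective variety with $c_1(X)$ divisible by $N\ge2$, and let $y$ be a primitive $N$-th root of unity. Suppose that every $\sigma$-fixed point of the quantum spectrum is regular. Then*

$$\mathrm{Ell}(X)=\sum_{\sigma x=x}\operatorname{tr}(\sigma|R_x)\ \prod_{j}\frac{\vartheta(y^{1-w_j})}{\vartheta(y^{w_j})},$$

*where the $y^{w_j}$ are the eigenvalues of $\sigma$ on $\mathfrak m_x/\mathfrak m_x^2$. The term of $x$ vanishes unless $r_0=r_1$.*

*Proof :* Let $\epsilon_x$ be the idempotent of $R_x$, so that $\Psi_q(1)=\sum_x\Psi_q(\epsilon_x)$.

If $x$ is not fixed, then $\epsilon_x=\epsilon_x*(\epsilon_x-\sigma\epsilon_x)$. The second factor is a combination of classes of type $(p,p)$ with $N\nmid p$. So $\Psi_q(\epsilon_x)=0$ by (2.4.1)(a).

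If $x$ is fixed, choose $\mathbf a$ as in (3.2.1). Then $\epsilon_x=e_{\mathbf a}*e_{\mathbf a}*b$ for some $b\in R_x$. By (3.3.2), (3.4.1) and (2.4.1)(b),

$$\Psi_q(\epsilon_x)=c_n\operatorname{tr}(\sigma|R_x)\prod_j\frac{\vartheta(y^{1-w_j})}{\vartheta(y^{w_j})},$$

and this is zero if $r_0<r_1$.

Sum over $x$ and take the coefficient of $Q^0$. By (2.4.1)(c) and (3.4.1), $\mathrm{Ell}(X)$ is $c_n/c_n'$ times the right side of the formula. It remains to remove this factor.

For every $n$-dimensional variety with $N\mid c_1$, the value of $\mathrm{Ell}$ at $q=0$ is $\operatorname{str}\sigma$. So (2.4.1)(b),(c) give $c_n\operatorname{str}\sigma=c_n'\operatorname{str}\sigma$. For the $n$-th power of a curve of genus $N+1$ we have $\operatorname{str}\sigma=(-N(1+y))^n$. This is nonzero if $N>2$, and then $c_n=c'_n$.

If $N=2$, every theta quotient with $r_0=r_1$ equals 1. So both sides of the formula are independent of $q$, and both equal $\operatorname{str}\sigma$. □

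**(3.4.3) Corollary.** *Under the hypothesis of the theorem, suppose that $N=2$ or $N=3$. Then $\mathrm{Ell}(X)$ is independent of $q$, whether or not $QH$ is semisimple. In particular, for $N=2$ the signature of the loop space of $X$ equals the signature of $X$.*

*Proof :* When $r_0=r_1$, the factors with $w_j\equiv0$ and $w_j\equiv1$ cancel. The only other case is $N=3$ and $w_j\equiv2$, where $1-w_j\equiv w_j$. □

**(3.4.4) Remark.** Suppose that no $w_j$ is divisible by $N$. The Koszul complex of the presentation of $R_x$ in (3.2.1) gives

$$\operatorname{tr}(\sigma|R_x)=\prod_j\frac{1-y^{1-w_j}}{1-y^{w_j}}.$$

With $\Theta(u)=(1-u)\vartheta(u)$, the term of $x$ is then $\prod_j\Theta(y^{1-w_j})/\Theta(y^{w_j})$. This is the expression of [W].

**(3.4.5) Examples.** (a) Let $X=IG(2,2k)$, $k\ge3$, be the symplectic Grassmannian of planes, and let $N=2k-1$ be its index. By [CK], its big quantum cohomology is regular, and $QH$ has a single non-reduced factor $K[a]/a^{k-1}$, with $a$ of type $(2,2)$. The trace of $\sigma$ on this factor is $(1-y^{-1})/(1-y^2)$. The Poincaré polynomial shows that this is already the trace on all of $H^*(X)$, so no reduced point is fixed. Hence

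$$\mathrm{Ell}(IG(2,2k))=\frac{\Theta(y^{-1})}{\Theta(y^2)},$$

which is the elliptic genus of the singularity $A_{k-1}$.

(b) Let $X$ be the adjoint variety of type $E_6$, of dimension 21 and index $N=11$. By [PS], its big quantum cohomology is regular, and the single non-reduced factor of $QH$ is the Jacobian ring of the singularity $E_6$. Its generators have weights 3 and 4. As in (a), no other point is fixed, and

$$\mathrm{Ell}(X)=\frac{\Theta(y^{9})\,\Theta(y^{8})}{\Theta(y^{3})\,\Theta(y^{4})}.$$

## References

[B] Behrend, K., *Gromov–Witten invariants in algebraic geometry*, Invent. Math. **127** (1997).

[BG] Belmans, P., Galkin, S., Leung, N. C., Li, C., Reineke, M., Xiong, R., *A-D-E diagrams, Hodge–Tate hyperplane sections and semisimple quantum cohomology*, arXiv:2509.01101.

[BL] Borisov, L., Libgober, A., *Elliptic genera of toric varieties and applications to mirror symmetry*, Invent. Math. **140** (2000).

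[BN] Ben-Zvi, D., Nadler, D., *Loop spaces and connections*, J. Topol. **5** (2012).

[C] Costello, K., *A geometric construction of the Witten genus, II*, arXiv:1112.0816.

[CK] Cruz Morales, J. A., Kuznetsov, A., Mellit, A., Perrin, N., Smirnov, M., *On quantum cohomology of Grassmannians of isotropic lines, unfoldings of $A_n$-singularities, and Lefschetz exceptional collections*, Ann. Inst. Fourier **69** (2019).

[CMP] Chaput, P.-E., Manivel, L., Perrin, N., *Quantum cohomology of minuscule homogeneous spaces III*, Canad. J. Math. **62** (2010).

[D] Deligne, P., *Le déterminant de la cohomologie*, Contemp. Math. **67** (1987).

[F] Freitag, E., *Ein Verschwindungssatz für automorphe Formen zur Siegelschen Modulgruppe*, Math. Z. **165** (1979).

[GM] Gorbounov, V., Malikov, F., *Vertex algebras and the Landau–Ginzburg/Calabi–Yau correspondence*, Mosc. Math. J. **4** (2004).

[GO] Gorbounov, V., Ochanine, S., *Mirror symmetry formulae for the elliptic genus of complete intersections*, J. Topol. **1** (2008).

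[GR] Gaitsgory, D., Rozenblyum, N., *A Study in Derived Algebraic Geometry, II*, Amer. Math. Soc., 2017.

[He] Hertling, C., *Frobenius Manifolds and Moduli Spaces for Singularities*, Cambridge Univ. Press, 2002.

[Hi] Hirzebruch, F., *Elliptic genera of level $N$ for complex manifolds*, in: Differential Geometrical Methods in Theoretical Physics, Kluwer, 1988.

[HM] Hattori, A., Masuda, M., *Elliptic genera, torus manifolds and multi-fans*, arXiv:math/0107014.

[HMT] Hertling, C., Manin, Yu., Teleman, C., *An update on semisimple quantum cohomology and F-manifolds*, Proc. Steklov Inst. Math. **264** (2009).

[HS] Hirzebruch, F., Slodowy, P., *Elliptic genera, involutions, and homogeneous spin manifolds*, Geom. Dedicata **35** (1990).

[KaS] Katz, S., Sharpe, E., *Notes on certain (0,2) correlation functions*, Comm. Math. Phys. **262** (2006).

[Kh] Khan, A., *Intersection theory on derived stacks*, arXiv:1909.01332.

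[Kr] Kresch, A., *On the geometry of Deligne–Mumford stacks*, Proc. Sympos. Pure Math. **80** (2009).

[KuS] Kuznetsov, A., Smirnov, M., *Residual categories for (co)adjoint Grassmannians in classical types*, arXiv:2001.04148.

[KV] Kapranov, M., Vasserot, E., *Formal loops IV: chiral differential operators*, arXiv:math/0612371.

[LNS] Losev, A., Nekrasov, N., Shatashvili, S., *Issues in topological gauge theory*, Nuclear Phys. B **534** (1998).

[MR] Mann, E., Robalo, M., *Brane actions, categorifications of Gromov–Witten theory and quantum K-theory*, Geom. Topol. **22** (2018).

[MSV] Malikov, F., Schechtman, V., Vaintrob, A., *Chiral de Rham complex*, Comm. Math. Phys. **204** (1999).

[PS] Perrin, N., Smirnov, M., *On the big quantum cohomology of coadjoint varieties*, arXiv:2112.12436.

[SS] Scheja, G., Storch, U., *Über Spurfunktionen bei vollständigen Durchschnitten*, J. Reine Angew. Math. **278/279** (1975).

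[STV] Schürg, T., Toën, B., Vezzosi, G., *Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes*, J. Reine Angew. Math. **702** (2015).

[Va] Vafa, C., *Topological Landau–Ginzburg models*, Modern Phys. Lett. A **6** (1991).

[Vir] *An AI-generated proof of Virasoro conjecture for Gromov–Witten invariants*, arXiv:2612.22837.

[W] Witten, E., *On the Landau–Ginzburg description of $N=2$ minimal models*, Internat. J. Modern Phys. A **9** (1994).
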